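# A short, self-contained proof of Münch's rigidity theorem for the effective diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Münch proved that a graph with maximum degree $D$ and Ollivier curvature at least $K>0$ has average distance at most $D/K$, and he determined the graphs attaining equality. His proof rests on classification theorems for distance-regular graphs. We give a short proof that uses no external results. Equality forces a reflection identity for the graph distance. A graph satisfying this identity is determined by the neighbourhood of one vertex, and each component of that neighbourhood satisfies the identity again. The classification follows by induction.

## 1. Introduction

All graphs are finite and simple, and $G=(V,E)$ is connected. Write $d$ for the graph distance, $d_a=d(a,\cdot)$, and
$$\Delta f(x)=\sum_{z\sim x}\bigl(f(z)-f(x)\bigr),\qquad \operatorname{diam}_{\rm eff}(G)=\frac1{|V|^2}\sum_{a,b\in V}d(a,b).$$
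A function $f:V\to\mathbb R$ is *admissible* for an oriented edge $(x,y)$ if $f(y)-f(x)=1$ and $|f(u)-f(v)|\le1$ whenever $u\sim v$. The Ollivier curvature [11, 7], in the form given in [10], is
$$\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y): f\text{ admissible for }(x,y)\}.$$
Replacing $f$ by $-f$ shows that $\kappa(x,y)=\kappa(y,x)$.

The *local graph* at a vertex is the subgraph induced on its neighbours. We call the following graphs *basic*; the descriptions are the standard ones [1]. Here $[n]=\{1,\dots,n\}$.

- The **cocktail party graph** $CP(n)$, $n\ge2$, is $K_{2n}$ minus a perfect matching.
- The **Johnson graph** $J(n,k)$, $1\le k<n$, has the $k$-subsets of $[n]$ as vertices, with $A\sim B$ if $|A\triangle B|=2$.
- The **halved cube** $\frac12Q_n$, $n\ge2$, has the even subsets of $[n]$ as vertices, with $A\sim B$ if $|A\triangle B|=2$.
- The **Gosset graph** has the 56 vertices $\pm v_A\in\mathbb R^8$, where $A$ is a 2-subset of $[8]$ and $v_A=\mathbf 1_A-\frac14\mathbf 1$. Its edges are $v_A\sim v_B$ and $-v_A\sim-v_B$ for $|A\cap B|=1$, and $v_A\sim-v_B$ for $A\cap B=\emptyset$.
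- The **Schläfli graph** is the local graph of the Gosset graph.

"Product" always means Cartesian product, and $K_1$ is the empty product. Each basic graph has constant curvature, with the value listed in Section 5.

**Theorem 1** (Münch [8, Theorems 1.1 and 1.2]). *Let $G$ have at least two vertices and maximum degree $D$, and suppose that $K=\min_{x\sim y}\kappa(x,y)>0$. Then*
$$\operatorname{diam}_{\rm eff}(G)\le D/K.$$
*Equality holds if and only if $G$ is a product of one or more basic graphs with the same curvature.*

We deduce this from the following equivalence.

**Theorem 2.** *For a connected graph $G$, the following are equivalent.*

**(O)** *Distance functions are optimal: if $x\sim y$ and $d_a(y)-d_a(x)=1$, then $\Delta d_a(x)-\Delta d_a(y)=\kappa(x,y)$.*

**(R)** *For every edge $xy$ there is a map $s=s_{xy}:V\to V$ such that, with $\alpha=d_y-d_x$,*
$$d(sz,w)=d(z,w)+\alpha(z)\alpha(w)\qquad\text{for all }z,w\in V.\tag{1}$$

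**(P)** *$G$ is a product of basic graphs.*

### Previous proofs

Münch's proof [8] has two parts. The first uses a perfect matching lemma to show that extremal graphs are *reflective*, a notion recalled in Section 7. The second, much longer, classifies reflective graphs. It splits them into locally connected factors using a criterion for Cartesian products [6], proves that the factors are distance-transitive, and computes their spectral gap. It then quotes a classification by Cushing, Kamtue, Koolen, Liu, Münch and Peyerimhoff [3, Theorem 6.5]. That result depends on the classification of distance-regular graphs with second eigenvalue $b_1-1$ [1, Theorem 4.4.11], and on Seidel's classification of strongly regular graphs with least eigenvalue $-2$.

In [9], Münch isolated condition (O) and gave a cleaner version of the first part. It still uses the matching lemma, and it quotes the second part from [8]. Together these give the simplest earlier proof that I know.

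Chen, Liu and Zhang [2] recently reproved the related classification of Lichnerowicz sharp distance-regular graphs, again using [1, Theorem 4.4.11] and Seidel's theorem. Ding, Kamtue, Liu and Zhou [4] settled the analogous problem for the ordinary diameter of regular graphs by reducing it to a classification in [3].

### What is new

Theorem 1 and the equivalence of (O) and (P) are due to Münch. The contribution here is the proof.

1. The whole second part of [8], together with the classification theorems behind it, is replaced by two one-paragraph consequences of identity (1), a table of the examples, and an induction (Sections 4–6). No distance-regularity, eigenvalues, factorization theorem or classification of root systems is needed.
2. The matching lemma is replaced by changing one value of an average of optimal functions (Lemma 3).

Section 2 follows [8, 9]. The double inclusion and the propagation along a geodesic in Lemma 3 come from [9, Section 4], and the computation in Lemma 4 is adapted from [8, 9]. Identity (1) is modelled on the formula for reflection in a root. The vector models in Section 5 are the classical ones from root lattices; Chen, Liu and Zhang [2] note that the same list occurs in the work of Terwilliger and Deza on hypermetric spaces [12]. The induction is inspired by Gosset's series of polytopes, each the vertex figure of the next [5].

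## 2. The bound

Let $a=x_0\sim\dots\sim x_\ell=b$ be a geodesic. The function $d_a$ is admissible for each $(x_{i-1},x_i)$, and $\Delta d_a(a)=\deg a$. Hence
$$\deg a-\Delta d_a(b)=\sum_{i=1}^{\ell}\bigl(\Delta d_a(x_{i-1})-\Delta d_a(x_i)\bigr)\ \ge\ \sum_{i=1}^{\ell}\kappa(x_{i-1},x_i)\ \ge\ K\,d(a,b).\tag{2}$$
Average over $a$ and $b$. Since $\sum_b\Delta f(b)=0$ for every $f$, we obtain
$$K\operatorname{diam}_{\rm eff}(G)\le\frac1{|V|}\sum_a\deg a\le D.$$
This is the bound in Theorem 1.

Equality holds exactly when $G$ is regular and both inequalities in (2) are equalities for every geodesic. Any edge $(x,y)$ with $d_a(y)-d_a(x)=1$ is the last edge of a geodesic from $a$. Therefore
$$\operatorname{diam}_{\rm eff}(G)=D/K\iff G\text{ is regular, satisfies (O), and has constant curvature.}\tag{3}$$

## 3. Optimality is equivalent to the reflection identity

**Lemma 3.** *(O) implies (R).*

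*Proof.* For an oriented edge $(x,y)$, let $F(x,y)$ be the set of those functions $\pm d_a$, $a\in V$, that are admissible for $(x,y)$. It contains $d_x$ and $-d_y$. The function $\alpha=d_y-d_x$ takes values in $\{-1,0,1\}$, and it is determined by $F(x,y)$: we have $\alpha(a)=\pm1$ exactly when $\pm d_a\in F(x,y)$.

*Step 1. If $z\sim x\sim y$ and $d(z,y)=2$, then $F(x,y)\subseteq F(z,w)$ for some $w\sim z$.*

By (O), applied to $(x,y)$ and to $(y,x)$, every member of $F(x,y)$ attains the infimum defining $\kappa(x,y)$. So does their average $g$. Lowering the single value $g(z)$ by $\varepsilon>0$ decreases $\Delta g(x)$ and leaves $g(x)$, $g(y)$ and $\Delta g(y)$ unchanged. The new function therefore cannot be admissible, however small $\varepsilon$ is. Thus $g(w)-g(z)=1$ for some $w\sim z$. Every $f\in F(x,y)$ has $f(w)-f(z)\le1$, and these numbers have average $1$, so they all equal $1$.

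*Step 2. In Step 1 we have $d_w-d_z=d_y-d_x$.*

Since $d_x\in F(z,w)$, we have $d(x,w)=2$. Step 1, applied to $x\sim z\sim w$, gives $y'\sim x$ with
$$F(x,y)\subseteq F(z,w)\subseteq F(x,y').$$
Now $-d_y\in F(x,y')$ says that $d(y,y')=0$. Hence $y'=y$ and $F(z,w)=F(x,y)$.

*Step 3. If $\alpha(z)=1$, then $d_z+\alpha$ is the distance function of a vertex.*

We induct on $d(x,z)$, for all oriented edges at once. If $z=x$, the vertex is $y$. Otherwise choose $x_1\sim x$ with $d(x_1,z)=d(x,z)-1$. Then $d(y,z)=d(x_1,z)+2$, so $d(x_1,y)=2$. Steps 1 and 2 give $y_1\sim x_1$ with $d_{y_1}-d_{x_1}=\alpha$. Apply the induction hypothesis to $(x_1,y_1)$.

Exchanging $x$ and $y$ shows that $d_z-\alpha$ is a distance function when $\alpha(z)=-1$. So for every $z$ there is a vertex $sz$ with $d_{sz}=d_z+\alpha(z)\alpha$, which is (1). ∎

We record some immediate consequences of (R). The right side of (1) is symmetric in $z$ and $w$, so $d(sz,w)=d(z,sw)$. Taking $w=sz$ gives $s^2=\mathrm{id}$, and then $d(sz,sw)=d(z,w)$. Identity (1) also gives $d(sx,y)=0$ and $d(sz,z)=\alpha(z)^2$. Thus:

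> $(*)$ The map $s_{xy}$ is an involutive automorphism exchanging $x$ and $y$. It fixes the vertices equidistant from $x$ and $y$, and moves every other vertex to a neighbour.

In particular, a connected graph satisfying (R) is vertex-transitive, so we may speak of *its* local graph.

**Lemma 4.** *(R) implies (O). Moreover, it implies $\kappa(x,y)=2+t(x,y)$, where $t(x,y)$ is the number of common neighbours of $x$ and $y$.*

*Proof.* Let $f$ be admissible for $(x,y)$. Since $s=s_{xy}$ maps the neighbours of $x$ bijectively onto those of $y$,
$$\Delta f(x)-\Delta f(y)=\sum_{z\sim x}\bigl(1+f(z)-f(sz)\bigr).$$
The term $z=y$ equals $2$, and each common neighbour contributes $1$. Every other $z$ has $\alpha(z)=1$ and $sz\sim z$, so its term is nonnegative. If $f=d_a$, then admissibility means $\alpha(a)=1$, and these last terms vanish by (1). So the infimum is $2+t(x,y)$, and every admissible $d_a$ attains it. ∎

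## 4. Two lemmas on local graphs

**Lemma 5** (Inheritance). *If $G$ satisfies (R), then each component $H$ of its local graph has diameter at most $2$ and satisfies (R).*

*Proof.* Take the local graph at $o$. For an edge $xy$ of $H$, the automorphism $s_{xy}$ fixes $o$ and sends $x$ to $y$, so it restricts to an automorphism of $H$.

Suppose that $d_H(x,z)=3$, and choose $y\sim x$ in $H$ with $d_H(y,z)=2$. In $G$, both $x$ and $y$ are at distance $2$ from $z$, via $o$. So $s_{xy}$ fixes $z$, which gives $d_H(x,z)=d_H(y,z)$, a contradiction. Hence $H$ has diameter at most $2$. Its distance therefore agrees with that of $G$, and (1) restricts to $H$. ∎

**Lemma 6** (Uniqueness). *Two connected graphs $G,G'$ that satisfy (R) and have isomorphic local graphs are isomorphic.*

*Proof.* Let $B(x)$ consist of $x$ and its neighbours. Distances between points of $B(x)$ are determined by adjacency, so there is a distance-preserving map $B(o)\to B(o')$ for some $o\in V$ and $o'\in V'$. Extend it to a distance-preserving map $u\mapsto u'$ from a maximal set $U\subseteq V$ into $V'$.

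Let $x,y,z\in U$ with $x\sim y$. The right side of (1) involves only distances among $x,y,z,w$, so
$$d(s_{xy}z,w)=d(s_{x'y'}z',w')\qquad\text{for all }w\in U.$$
Hence $s_{xy}z\in U$, since otherwise $s_{xy}z\mapsto s_{x'y'}z'$ would extend the map. Consequently, if $B(x)\subseteq U$ and $y\sim x$, then $B(y)=s_{xy}B(x)\subseteq U$. By connectedness, $U=V$.

Thus $G$ embeds isometrically in $G'$. By symmetry $|V|=|V'|$, so the embedding is an isomorphism. ∎

## 5. The examples

**Lemma 7.** *Every product of basic graphs satisfies (R). The basic graphs have the following data, where $J(2,2)$ is one vertex and $CP(1)$ is two isolated vertices.*

| Graph | Diameter | Local graph | Curvature |
|---|---|---|---|
| $J(n,k)$ | $\min(k,n-k)$ | $K_k\,\square\,K_{n-k}$ | $n$ |
| $\frac12Q_n$ | $\lfloor n/2\rfloor$ | $J(n,2)$ | $2n-2$ |
| $CP(n)$ | $2$ | $CP(n-1)$ | $2n-2$ |
| Schläfli | $2$ | $\frac12Q_5$ | $12$ |
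| Gosset | $3$ | Schläfli | $18$ |

*Proof.* In a product, distances add and an edge $xy$ changes only one coordinate. So $\alpha$ depends only on that coordinate, and applying the map $s$ of that factor gives (1). It therefore suffices to treat the basic graphs.

Suppose that the vertices are Euclidean vectors with $d(u,v)=c-\langle u,v\rangle$ for a constant $c$. For an edge $xy$ put $r=x-y$, so that $\alpha(z)=\langle z,r\rangle$. Then the linear map
$$sz=z-\langle z,r\rangle r$$
satisfies (1), provided that it maps $V$ into $V$.

*The three families.* In $J(n,k)$ and $\frac12Q_n$ the distance is $|A\triangle B|/2$. Use the following models:

- for $J(n,k)$, the vectors $\mathbf 1_A$, with $c=k$;
- for $\frac12Q_n$, the vectors $\mathbf 1_A-\frac12\mathbf 1$, with $c=n/4$;
- for $CP(n)$, the vectors $\pm e_i$, with $c=1$.

If $r=e_i-e_j$, then $s$ exchanges two coordinates, which preserves all three sets. The only other possibility is $r=\pm(e_i+e_j)$, in the last two models. Then $s$ exchanges two coordinates and changes both signs, which preserves these two sets.

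In $J(n,k)$, a neighbour of $A$ arises by removing some $i\in A$ and adding some $j\notin A$. Two distinct neighbours are adjacent exactly when they share $i$ or $j$, so the local graph is $K_k\,\square\,K_{n-k}$. In $\frac12Q_n$, the neighbours of $\emptyset$ form $J(n,2)$. The local graph of $CP(n)$ is obtained by deleting one nonadjacent pair.

*The Gosset graph.* We have $\langle v_A,v_B\rangle=|A\cap B|-\frac12$, so adjacency means inner product $\frac12$. Up to coordinate permutations and an overall sign, the nonadjacent pairs consist of $v_{12}$ and one of $v_{34}$, $-v_{13}$, $-v_{12}$. The first two pairs have inner product $-\frac12$ and common neighbours $v_{13}$ and $v_{24}$, respectively. The last pair has inner product $-\frac32$ and no common neighbour, and it is at distance $3$ because $-v_{13}\sim-v_{12}$. Hence $d(u,v)=\frac32-\langle u,v\rangle$.

An edge has either $r=e_i-e_j$, in which case $s$ exchanges two coordinates, or $r=\mathbf 1_S-\frac12\mathbf 1$ with $|S|=4$. In the second case $\langle v_A,r\rangle=|A\cap S|-1$, so
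$$sv_A=\begin{cases}-v_{S\setminus A}&\text{if }A\subset S,\\ v_A&\text{if }|A\cap S|=1,\\ -v_{S^c\setminus A}&\text{if }A\subset S^c.\end{cases}$$
Thus $s$ preserves $V$.

*The Schläfli graph.* The neighbours of $v_{78}$ are $v_{i7}$, $v_{i8}$ and $-v_{ij}$ with $i,j\le6$. They induce a connected, non-complete graph: the $v_{i7}$ form a clique in which every other vertex has a neighbour, and $v_{17}\not\sim v_{28}$. By Lemma 5, this graph satisfies (R) and has diameter $2$.

Within it, the neighbours of $v_{67}$ are $v_{68}$, $-v_{ij}$ and $v_{i7}$ with $i,j\le5$. The adjacency rules show that
$$v_{68}\mapsto\emptyset,\qquad -v_{ij}\mapsto\{i,j\},\qquad v_{i7}\mapsto[5]\setminus\{i\}$$
is an isomorphism onto $\frac12Q_5$.

Finally, each local graph in the table is regular. By Lemma 4, the curvature is its degree plus $2$. ∎

## 6. The classification

*Proof of Theorem 2.* By Lemmas 3, 4 and 7, it remains to show that (R) implies (P).

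First observe that **every product of basic graphs of diameter at most $2$ is the local graph of a basic graph.** Indeed, diameters add in products. Such a product is therefore either $K_m\,\square\,K_n$ with $m,n\ge1$, or a single basic graph of diameter $2$. The latter are
$$J(n,2)\cong J(n,n-2)\ \ (n\ge4),\qquad CP(n),\qquad \tfrac12Q_4\cong CP(4),\qquad \tfrac12Q_5,\qquad\text{Schläfli}.$$
All of these graphs appear in the third column of the table.

Now let $G$ satisfy (R), and induct on $|V|$. The graph $K_1$ is the empty product. Otherwise, let $H_1,\dots,H_m$ be the components of the local graph of $G$. By Lemma 5 and induction, each $H_i$ is a product of basic graphs and has diameter at most $2$. So $H_i$ is the local graph of a basic graph $G_i$.

The product $G_1\,\square\cdots\square\,G_m$ satisfies (R) by Lemma 7. Its local graph is the disjoint union of the $H_i$, because neighbours of a vertex obtained by changing different coordinates are nonadjacent. By Lemma 6, this product is isomorphic to $G$. ∎

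*Proof of Theorem 1.* The bound was proved in Section 2. Products of basic graphs are regular. So by (3) and Theorem 2, equality holds exactly when $G$ is a product of basic graphs and has constant curvature. An edge of a product lies in as many triangles as it does in its factor, so by Lemma 4 it has the curvature of that factor. Hence the curvature is constant exactly when all factors have the same curvature. ∎

## 7. Münch's other formulations

This section is not needed for Theorem 1. It recovers the versions of the theorem stated in terms of reflective graphs and of average curvature.

Münch calls $G$ *reflective* if every edge $xy$ has an involutive automorphism $\phi$ with the following properties, where again $\alpha=d_y-d_x$:

- $\phi$ exchanges $x$ and $y$, and fixes every vertex with $\alpha=0$;
- the edges between $\{\alpha=1\}$ and $\{\alpha=-1\}$ are exactly the pairs $\{z,\phi z\}$ with $\alpha(z)=1$.

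**Proposition 8.** *A connected graph is reflective if and only if it satisfies (R).*

*Proof.* Assume (R) and take $\phi=s_{xy}$. The first property holds by $(*)$. If $\alpha(z)=1$, then $sz\sim z$ and $\alpha(sz)=-1$. If $w$ is any neighbour of $z$ with $\alpha(w)=-1$, then (1) gives $d(sz,w)=0$. This proves the second property.

Conversely, let $G$ be reflective and let $\alpha(z)=1$. Put $z'=\phi z$ and $\beta=d_{z'}-d_z$. As at the end of Lemma 3, it suffices to show that $\beta=\alpha$.

Suppose that $\alpha(w)\ge0$. Since $\alpha(z')=-1$, a geodesic from $z'$ to $w$ has a first vertex $u\ne z'$ with $\alpha(u)\ge0$. Then $\phi u$ is either $u$ or the preceding vertex, so $d(z,u)=d(z',\phi u)\le d(z',u)$. Hence $\beta(w)\ge0$. In the same way, $\alpha(w)\le0$ implies $\beta(w)\le0$. Both functions take values in $\{-1,0,1\}$, so $\alpha=\beta$ wherever $\beta\ne0$.

Moreover, $\beta(x)=d(z,y)-d(z,x)=1$, and likewise $\beta(y)=-1$. So the automorphism belonging to the edge $zz'$ sends $x$ to $y$, and we may exchange the roles of the two edges. This gives $\alpha=\beta$ wherever $\alpha\ne0$, and hence everywhere. ∎

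Thus the reflective graphs are exactly the products of basic graphs, and equality holds in Theorem 1 exactly for the reflective graphs of constant curvature. These are Theorems 4.3 and 4.2 of [8].

Finally, let $p(e)$ be the probability that the edge $e$ lies on a uniformly random geodesic between two independent, uniformly random vertices. Averaging only the first inequality in (2) gives
$$\sum_{e\in E}p(e)\,\kappa(e)\le\frac1{|V|}\sum_a\deg a,$$
with equality exactly when (O) holds. By Theorem 2, this happens exactly for products of basic graphs. This is the main theorem of [9].
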